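\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{{\mathbb{R}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Isometries of polyhedral spheres]
{An elementary proof of the extension theorem for isometries of polyhedral unit spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Kadets and
Mart\'{\i}n that an isometry from the unit sphere of a
finite-dimensional polyhedral space onto another unit sphere is the
restriction of a linear isometry.
\end{abstract}
\maketitle

\section{Introduction}

Tingley's problem, posed in 1987 \cite{ting}, asks whether a
bijective isometry between the unit spheres of two real Banach spaces
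must be the restriction of a linear isometry. This note is about the
following case of it, which was settled in 2012.

\begin{theo}[Kadets and Mart\'{\i}n {\cite[Theorem 4.5]{KM}}]\label{theo:KM}
Every bijective isometry from the unit sphere of a finite-dimensional
polyhedral space onto the unit sphere of a finite-dimensional Banach
space extends to a linear isometry of the two spaces.
\end{theo}

The original proof takes from \cite{ting} that such an isometry $f$
is odd and that it is linear on each facet, the second fact resting
on Mankiewicz's theorem \cite{Mank}. Eight lemmas on tangent
directions and support functionals then show that the homogeneous
extension of $f$ is Gateaux differentiable at the vertices, and this
forces the linear pieces to coincide.

Much more is known now. Banakh \cite{Ban} solved the problem in
dimension two. Nakamura and Tanaka \cite{NT} showed, by means of null
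Lagrangians, that finite-dimensional spaces with isometric spheres
are linearly isometric. A recent preprint of OpenAI \cite{OAI} solves
the problem for all Banach spaces, and so gives a second proof of
Theorem~\ref{theo:KM}. It uses ultrapowers and Darbo's fixed point
theorem to produce a pair of extremal chords, excludes them by a
series of convexity estimates, and ends with the Mazur--Ulam theorem.
In finite dimensions compactness and Brouwer's theorem can replace
the first two tools, but the rest of that argument remains.

The proof given here needs only the separation theorem and the basic
facts about polytopes listed in Section~2. It involves no
derivatives, no measure and no fixed points, and it does not use the
theorems of Tingley, Mankiewicz or Mazur and Ulam. The idea is that,
\emph{near a facet}, the functional which defines the facet equals
the distance to a single point of the opposite facet, minus one. So
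$f$ preserves this functional there. The functionals of the facets
through a vertex separate points, and therefore $f$ is linear around
each vertex.

Several ingredients are borrowed. Lemma~\ref{lem:facets} is known in
greater generality (see \cite{ting}, \cite[Lemma 5.1]{CD},
\cite[Lemma 3.5]{Tanaka} and \cite[Proposition 2.3]{Mori}), and we
prove it directly by Tingley's device of looking at points at
distance~$2$. Showing that $f$ preserves support functionals on the
whole sphere is a standard approach for special classes of spaces
\cite{THL}, and distances to fixed points serve as local coordinates
in \cite{Cab} and \cite{Ma}. Lemma~\ref{lem:spread} begins with the
classical argument for strictly convex spaces (cf.\ \cite{Baker}).
Gluing the linear pieces at the vertices is the last step of
\cite{KM}. Our contribution is to replace all the differentiability
theory of \cite{KM} by the local identity of Lemma~\ref{lem:local},
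and to spread that identity without Mankiewicz's theorem.

\section{Notation}

All spaces are real. We fix a polyhedral space $X$ of dimension
$m\ge1$ (so its unit ball $B_X$ is a polytope), an arbitrary normed
space $E$, and a bijective isometry $f:S_X\longrightarrow S_E$
between their unit spheres.

The letters $P$ and $Q$ always denote facets, that is,
$(m-1)$-dimensional faces of $B_X$. We write $\varphi_P$ for the
norm-one functional such that $P=\{x\in S_X: \varphi_P(x)=1\}$, and
$P^\circ$ for the set of points of $P$ which lie on no other facet.
The following facts are standard \cite[Chapter 2]{Zie}.
\begin{enumerate}
\item[(a)] There are finitely many facets, $-P$ is a facet whenever
$P$ is, and $\|x\|=\max_P\varphi_P(x)$ for all $x\in X$.
\item[(b)] $P$ spans $X$, and $P^\circ$ is the interior of $P$ in the
hyperplane $\{\varphi_P=1\}$. In particular, $P^\circ$ is convex and
dense in $P$.
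\item[(c)] A nonempty intersection of facets contains a vertex, and
each vertex is the only common point of the facets that contain it.
\end{enumerate}

\section{The facet lemmas}

We first transfer the facets, and their functionals, to $E$.

\begin{lem}\label{lem:facets}
For each facet $P$ we have $f(-P)=-f(P)$, and there is a norm-one
functional $\psi_P\in E^*$ such that
$$
f(P)=\{z\in S_E : \psi_P(z)=1\}.
$$
Consequently, $f(P)$ is convex and $\|z\|=\max_P\psi_P(z)$ for all
$z\in E$.
\end{lem}

\begin{proof}
Let $x\in P^\circ$. By (a), the points of $S_X$ at distance $2$ from
$x$ are exactly those of $-P$. Hence
$$
f(-P)=\{z\in S_E : \|f(x)-z\|=2\}.
$$
In particular $-f(x)\in f(-P)$. As $P^\circ$ is dense in $P$ and
$f(-P)$ is compact, we get $-f(P)\subset f(-P)$. The same inclusion
for the facet $-P$ gives equality, and so
\begin{equation}\label{eq:star}
f(P)=\{z\in S_E : \|f(x)+z\|=2\}\qquad (x\in P^\circ).
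\end{equation}

If $z\in f(P)$, a norm-one functional with value $2$ at $f(x)+z$
equals $1$ on the segment $[f(x),z]$, so this segment lies in $f(P)$
by \eqref{eq:star}. The points $f(x)$, $x\in P^\circ$, are dense in
the compact set $f(P)$, which is therefore convex. Separating it from
the open unit ball, we obtain a norm-one functional $\psi_P$ equal to
$1$ on $f(P)$. Conversely, if $z\in S_E$ and $\psi_P(z)=1$, then
$\|f(x)+z\|=2$, and $z\in f(P)$ by \eqref{eq:star}. The formula for
the norm holds because the sets $f(P)$ cover $S_E$.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{lem:local}
For each facet $P$, the identity $\psi_P\circ f=\varphi_P$ holds on a
neighbourhood of $P$ in $S_X$.
\end{lem}

\begin{proof}
Fix $a\in -P^\circ$. Then $a\in -Q$ only for $Q=P$ and so, by
Lemma~\ref{lem:facets}, $f(a)\in -f(Q)$ only for $Q=P$. Thus
$\varphi_P(a)=\psi_P(f(a))=-1$, whereas $\varphi_Q(a)>-1$ and
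$\psi_Q(f(a))>-1$ for $Q\ne P$. Let $U$ be the open set of those
$y\in S_X$ such that
$$
\varphi_P(y-a)>\varphi_Q(y-a)
\quad\text{and}\quad
\psi_P\bigl(f(y)-f(a)\bigr)>\psi_Q\bigl(f(y)-f(a)\bigr)
$$
for all $Q\ne P$. It contains $P$, since for $y\in P$ the left-hand
sides equal $2$ and the right-hand sides are less than $2$. For
$y\in U$, both maxima defining the norms below are attained at $P$,
so
\[
\varphi_P(y)+1=\|y-a\|=\|f(y)-f(a)\|=\psi_P(f(y))+1.\qedhere
\]
\end{proof}

The identity now spreads to all the neighbouring facets.

\begin{lem}\label{lem:spread}
If $P\cap Q\neq\emptyset$, then $\psi_P\circ f=\varphi_P$ on the
whole of $Q$.
\end{lem}

\begin{proof}
Put $Z=\ker\varphi_Q$ and choose a basis $e_1,\dots,e_{m-1}$ of $Z$
among the extreme points of $B_Z$. We claim that $f$ is affine on
every segment $[p,q]\subset Q$ with $q-p=de_i$, $d>0$. Let $0<t<1$.
As $f(Q)$ is convex, $(1-t)f(p)+tf(q)=f(r)$ for some $r\in Q$. Then
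$\|r-p\|=td$ and $\|q-r\|=(1-t)d$, so
$$
e_i=t\,\frac{r-p}{td}+(1-t)\,\frac{q-r}{(1-t)d}
$$
is a convex combination of two points of $B_Z$. Both must equal
$e_i$, whence $r=(1-t)p+tq$, as claimed.

Use $e_1,\dots,e_{m-1}$ as coordinate directions in the hyperplane
containing $Q$. By the claim, the function
$h=\psi_P\circ f-\varphi_P$ is affine on $Q$ in each coordinate
separately. If $h$ vanishes on an open coordinate box, then it
vanishes on every larger one contained in $Q$, as we see by
lengthening one side at a time. So the set of points of $Q^\circ$
near which $h|_Q$ vanishes is both open and closed in $Q^\circ$. This
set is nonempty, because the neighbourhood of $P$ given by
Lemma~\ref{lem:local} meets $Q$, and hence meets $Q^\circ$. Since
$Q^\circ$ is connected and dense in $Q$, we conclude that $h=0$
on~$Q$.
\end{proof}

\section{The main result}

We can now prove Theorem~\ref{theo:KM}, with no assumption on the
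target space.

\begin{theo}\label{theo:main}
Let $X$ be a finite-dimensional polyhedral space, let $E$ be a normed
space, and let $f:S_X\longrightarrow S_E$ be a bijective isometry.
Then the homogeneous extension of $f$, given by $F(0)=0$ and
$F(x)=\|x\|f(x/\|x\|)$ for $x\ne0$, is a linear isometry of $X$
onto~$E$.
\end{theo}

\begin{proof}
Let $v$ be a vertex of $B_X$ and let $P_1,\dots,P_k$ be the facets
containing it. Consider the linear maps
$$
\Phi=(\varphi_{P_1},\dots,\varphi_{P_k}):X\longrightarrow\R^k,
\qquad
\Psi=(\psi_{P_1},\dots,\psi_{P_k}):E\longrightarrow\R^k .
$$
By Lemma~\ref{lem:spread}, $\Psi\circ f=\Phi$ on
$P_1\cup\dots\cup P_k$.

The map $\Psi$ is injective. Indeed, suppose that $\Psi z=0$. For
small $t>0$, the point $w=f(v)+tz$ satisfies $\psi_{P_i}(w)=1$ for
all $i$, and $\psi_Q(w)<1$ for all other facets $Q$. By
Lemma~\ref{lem:facets} and (c),
$$
w\in f(P_1)\cap\dots\cap f(P_k)=\{f(v)\},
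$$
so $z=0$. If $L$ is a linear left inverse of $\Psi$, then $f$
coincides with the linear operator $L\Phi$ on all the facets
through~$v$.

It follows that on each facet $P$ the map $f$ coincides with a linear
operator $A_P$, which is unique since $P$ spans $X$. Two facets that
meet have a common vertex, and so they have the same operator. Thus
the union of the facets sharing a given operator is both open and
closed in $S_X$. For $m\ge2$ the sphere is connected, so $f$ is the
restriction of a single linear operator $A$. The same is true for
$m=1$, where $S_X=\{x,-x\}$ and $f(-x)=-f(x)$ by
Lemma~\ref{lem:facets}. Finally, $F=A$ by homogeneity, and $A$ is a
surjective isometry because it maps $S_X$ onto $S_E$.
\end{proof}

\section{Concluding remarks}

A reader willing to quote Mankiewicz's theorem can shorten the
argument further. That theorem makes the isometry $f:Q\to f(Q)$
affine, so Lemma~\ref{lem:spread} follows at once from
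Lemma~\ref{lem:local}. We kept the direct argument so that the proof
depends on no earlier result about isometries.

The operator $L\Phi$ attached to a vertex $v$ is the Gateaux
derivative $F'(v)$, whose existence is the main difficulty in
\cite{KM}. There it is assembled from limits of chords. For a
polyhedral norm no limit is needed, because the distance to the point
$a$ of Lemma~\ref{lem:local} is exactly affine near $P$. This is also
why the method is confined to the polyhedral setting, and why it does
not replace the argument of \cite{OAI} for general spaces.

\end{document}
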